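\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frm{\mathfrak{m}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\dep}{dp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Asymptotically sharp estimates for $F$-jumping numbers]{Asymptotically sharp estimates for $F$-jumping numbers and their dependence on the characteristic}
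\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fra$ be an ideal on a smooth $n$-dimensional variety in characteristic zero, and let $\kappa=\max\{n-1-\lct(\fra),0\}$. We show that after reduction to characteristic $p\gg0$, the test ideal of exponent $t$ contains the multiplier ideal of exponent $t+\frac{\kappa}{p-1}$, for all $t$ at once. In general the constant $\kappa$ cannot be lowered. As an application, we describe the base $p$ expansion of the gap between a jumping number and a nearby $F$-jumping number. In particular, the $F$-pure thresholds of the reductions of $\fra$ are given by finitely many rational functions of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, irreducible, $n$-dimensional variety over an algebraically closed field $k$ of characteristic zero, and let $\fra$ be a nonzero proper ideal of $\cO_X$. Spreading out over a finitely generated $\ZZ$-algebra $A\subset k$ gives, for each closed point $s\in\Spec A$, an ideal $\fra_s$ on a variety $X_s$ over a finite field of characteristic $p_s$. By a theorem of Hara and Yoshida \cite{HY}, the $F$-pure threshold $\fpt(\fra_s)$ approaches the log canonical threshold $\lct(\fra)$ from below as $s$ becomes general. We are concerned with the rate of convergence.

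Musta\c{t}\u{a} and Zhang \cite{MZ} proved that $\lct(\fra)-\fpt(\fra_s)\leq C/p_s$, with a constant $C$ that comes from Serre vanishing on a log resolution. For locally principal $\fra$, they also bounded the nonzero values of this difference from below by a fixed power of $1/p_s$. Precise results for (quasi-)homogeneous polynomials with isolated singularities were obtained by Bhatt and Singh \cite{BS} and by Hern\'andez, N\'u\~nez-Betancourt, Witt, and Zhang \cite{HNWZ}.

The best general estimate that we know of is due to Musta\c{t}\u{a} \cite{Mustata}, following work of Dodd \cite{Dodd} on log canonical hypersurfaces. For a principal ideal, it bounds $C$ in terms of the roots of the Bernstein--Sato polynomial. Combined with Saito's bound on these roots \cite{Saito}, this gives $C=n$, or $C=n-\lct(\fra)$ if that bound is used in full. For an arbitrary ideal it gives $C=dn$, where $d$ is an integer larger than $\lct(\fra)$. We show that for all ideals the rate is governed by
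$$\kappa=\kappa(\fra):=\max\{n-1-\lct(\fra),\,0\}.$$

\noindent{\bf Theorem A}. After replacing $A$ by a suitable localization $A_a$, the following hold.
\begin{enumerate}
\item[(i)] For every closed point $s\in\Spec A$, we have
$$0\leq\lct(\fra)-\fpt(\fra_s)\leq\frac{\kappa}{p_s-1}.$$
\item[(ii)] There is an integer $M$, independent of $s$, such that this difference is either zero or at least $1/p_s^M$.
\end{enumerate}

For every $n\geq2$ there are ideals, of each height between $1$ and $n-1$, for which the difference in (i) is at least $\kappa/p$ for infinitely many primes $p$ (see Example~\ref{fermat}). For these ideals (i) is exact up to a term of order $1/p^2$.

Theorem~A is the first case of a statement about all the multiplier ideals $\cJ(\fra^t)$ and test ideals $\tau(\fra_s^t)$. Both families decrease with $t\in\RR_{\geq0}$. The exponents at which they drop are the \emph{jumping numbers} of $\fra$ and the \emph{$F$-jumping numbers} of $\fra_s$, and the smallest ones are $\lct(\fra)$ and $\fpt(\fra_s)$. Our main result is the following (see Theorem~\ref{thm_main}, Corollary~\ref{cor_main}, and Theorem~\ref{thm_upper}).

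\medskip

\noindent{\bf Theorem B}. After replacing $A$ by a suitable localization $A_a$, the following hold for all closed points $s\in\Spec A$.
\begin{enumerate}
\item[(i)] For every $t\in\RR_{\geq0}$, we have
$$\cJ\big(\fra^{t+\frac{\kappa}{p_s-1}}\big)_s\subseteq\tau(\fra_s^t)\subseteq\cJ(\fra^t)_s.$$
Every $F$-jumping number of $\fra_s$ lies in an interval $\big[\lambda-\frac{\kappa}{p_s-1},\lambda\big]$, with $\lambda$ a jumping number of $\fra$, and each such interval contains an $F$-jumping number.
\item[(ii)] There is an integer $D$, independent of $s$, such that $|\lambda-\mu|>1/(dp_s^D)$ whenever $\lambda\in\QQ$ has denominator $d$ and $\mu\neq\lambda$ is an $F$-jumping number of $\fra_s$.
\end{enumerate}

Thus \cite[Theorem~B(i)]{MZ} holds with any $C>\kappa$. For $n\geq2$ one may always take $C=n-1$, and no smaller constant works for all ideals in dimension $n$. Neither $\kappa$ nor the localization of $A$ in Theorem~B depends on the exponent, whereas the constant $dn$ of \cite{Mustata} requires $d>\lambda$. Part (ii) removes the assumption that $\fra$ is locally principal from \cite[Theorem~B(ii)]{MZ}, and so completes the solution of \cite[Problem~2.3]{MZ}. This part is a quick consequence of the arguments of Blickle, Musta\c{t}\u{a}, and Smith \cite{BMS}; the substance of the paper is in part (i).

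As in \cite{Hara} and \cite{HY}, we work with the logarithmic de Rham complex of a resolution, and we use its decomposition due to Deligne and Illusie \cite{DI}. In place of Serre vanishing, we construct a subcomplex whose terms have no local cohomology in the relevant degrees. Its first terms consist of forms pulled back from $X$, with a pole order along $\fra$ that grows by one at each step. This is modeled on the comparison of the Hodge and pole order filtrations by Deligne and Dimca \cite{DD}. The remaining terms are handled by a local vanishing theorem for arbitrary ideals (Theorem~\ref{thm_van}), which for reduced hypersurfaces is due to Musta\c{t}\u{a} and Popa \cite{MP}.

We apply Theorem~B to the way in which $F$-jumping numbers vary with the characteristic. Musta\c{t}\u{a}, Takagi, and Watanabe \cite{MTW} observed in examples that the $F$-pure threshold is a rational function of $p$ on each congruence class modulo some integer. They also noted that this fails for the cone over an elliptic curve without complex multiplication. It turns out that finitely many rational functions always suffice (see Theorem~\ref{thm_digits}).

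\medskip

\noindent{\bf Theorem C}. There are positive integers $N$ and $D$ such that, after localizing $A$, every $F$-jumping number of every $\fra_s$ has the form
$$\lambda-\sum_{e\geq1}\frac{c_e}{p_s^e},\qquad c_e\in\tfrac1N\ZZ\cap[0,\kappa],$$
where $\lambda$ is a jumping number of $\fra$ and $(c_e)$ is eventually periodic, with preperiod and period adding up to at most $D$. In particular, there are $R_1,\ldots,R_q\in\QQ(z)$ such that $\fpt(\fra_s)\in\{R_1(p_s),\ldots,R_q(p_s)\}$ for all $s$.

\medskip

The paper is organized as follows. Background material is collected in \S2, and part (ii) of Theorems A and B is proved in \S3. In \S4 we prove the local vanishing theorem, which we use in \S5 to obtain part (i) of both theorems. Theorem~C is deduced in \S6, and \S7 is devoted to examples.

\section{Review of principalizations and test ideals}

In this section we fix notation and state the known results that we use. We write $\{t\}=t-\lfloor t\rfloor$ for $t\in\RR$, and we round divisors coefficientwise.

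\subsection{Principalizations and multiplier ideals}
Let $\fra$ be a nonzero proper ideal on a smooth, irreducible, $n$-dimensional variety $X$ over a perfect field. By a \emph{principalization} of $\fra$ we mean a composition
$$\pi\colon Y=X_r\to\cdots\to X_1\to X_0=X,$$
together with ideals $\fra_i$ and reduced simple normal crossing divisors $E_i$ on $X_i$, of the following kind. We have $\fra_0=\fra$, $E_0=0$, and $\fra_r=\cO_Y$. The map $\sigma_i\colon X_{i+1}\to X_i$ is the blow-up of a smooth center $C_i\subseteq V(\fra_i)$, possibly of codimension one, that has simple normal crossings with $E_i$. If $F_i=\sigma_i^{-1}(C_i)$, then
$$\fra_i\cdot\cO_{X_{i+1}}=\fra_{i+1}\cdot\cO_{X_{i+1}}(-F_i)\quad\text{and}\quad E_{i+1}=(\sigma_i^*E_i+F_i)_{\rm red}.$$
In characteristic zero a principalization exists, by order reduction for the marked ideal $(\fra,1)$; see \cite[Theorem~3.69]{Kollar}.

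Let $Z$ be the sum of the pull-backs of the $F_i$ to $Y$. Then $\fra\cdot\cO_Y=\cO_Y(-Z)$ and $E:=E_r=Z_{\rm red}$. The map $\pi$ is an isomorphism over $X\smallsetminus V(\fra)$. Since it is a composition of blow-ups with smooth centers, we have $R\pi_*\cO_Y=R\pi_*\cO_Y(K_{Y/X})=\cO_X$, and there is an effective divisor $T$ supported on $E$ such that $-T$ is ample over $X$. We put
$$\cJ(\fra^t)=\pi_*\cO_Y(K_{Y/X}-\lfloor tZ\rfloor)\quad\text{for } t\geq0.$$
In characteristic zero these are the usual multiplier ideals \cite[\S9]{Lazarsfeld}. We denote by $N$ the least common multiple of the coefficients of $Z$, so that all jumping numbers lie in $\frac1N\ZZ$. The number $\lct(\fra)$ is the largest $\ell$ with $\ell Z\leq K_{Y/X}+E$, and it is at most $n$.

If $Y'$ is $Y$, or a smooth closed subvariety of $Y$ of pure dimension that is transverse to all strata of $E$, we write
$$\Omega^j_{Y'}\tw{t}:=\Omega^j_{Y'}(\log E|_{Y'})\otimes\cO_Y(\lfloor tZ\rfloor)\quad\text{for }t\in\RR.$$
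For fixed $t$, the sheaves $\Omega_Y^j\tw{t}$ form a complex under the exterior derivative. The next lemma is our reason for preferring principalizations to arbitrary log resolutions.

\begin{lemma}\label{lem_forms}
The following inclusions of sheaves of rational forms hold.
\begin{enumerate}
\item[(i)] $\pi^*\Omega^1_X\subseteq\Omega^1_Y(\log E)\subseteq(\pi^*\Omega_X^1)(Z)$.
\item[(ii)] $\pi^*\Omega_X^{n-i}\subseteq\Omega_Y^{n-i}\tw{t}$ if $0\leq i\leq n$ and $i-t\leq\lct(\fra)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inclusion in (i) is clear. For the second, it is enough to show that
$$\Omega^1_{X_{i+1}}(\log E_{i+1})\subseteq\big(\sigma_i^*\Omega^1_{X_i}(\log E_i)\big)(F_i)\quad\text{for all } i.$$
Choose local coordinates on $X_i$ such that $C_i$ is defined by $x_1,\ldots,x_c$ and $E_i$ is a union of coordinate hyperplanes. After reordering them, consider the chart on which $F_i$ is defined by $x_1$, and $x_j=x_1y_j$ for $2\leq j\leq c$. On this chart the left-hand side is generated by $\sigma_i^*\Omega^1_{X_i}(\log E_i)$, by $dx_1/x_1$, and by the forms $dy_j=(dx_j-y_jdx_1)/x_1$. All of these lie in the right-hand side.

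Dualizing (i) gives $\pi^*T_X\subseteq T_Y(-\log E)(Z)$. Since $\Omega_X^{n-i}=\wedge^iT_X\otimes\omega_X$ and $\Omega_Y^{n-i}(\log E)=\wedge^iT_Y(-\log E)\otimes\omega_Y(E)$, we get
$$\pi^*\Omega_X^{n-i}\subseteq\Omega_Y^{n-i}(\log E)(iZ-K_{Y/X}-E).$$
This implies (ii), because $iZ-K_{Y/X}-E\leq(i-\lct(\fra))Z\leq tZ$.
\end{proof}

\subsection{The logarithmic de Rham complex}
Given a closed point $x\in X$ and a sheaf, or complex of sheaves, $\cF$ on $Y$, we write $H^q_x(\cF)$ for its (hyper)cohomology with supports in $\pi^{-1}(x)$. If $\cF$ is locally free on a $d$-dimensional $Y'$ as above, then Grothendieck duality and local duality give, functorially in $\cF$, that
\begin{equation}\label{duality}
H^q_x(\cF)\ \text{ is the Matlis dual of }\ R^{d-q}\pi_*(\cF^\vee\otimes\omega_{Y'})_x.
\end{equation}
For $\cF=\Omega^j_{Y'}\tw{t}$, the sheaf $\cF^\vee\otimes\omega_{Y'}$ is $\Omega_{Y'}^{d-j}(\log E|_{Y'})\otimes\cO_Y(-E-\lfloor tZ\rfloor)$.

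We use the following form of Akizuki--Nakano vanishing \cite[Corollary~3.8]{Hara}. The case of characteristic zero follows from the other one by reduction mod $p$.

\begin{theorem}\label{thm_AN}
Let $V$ be smooth of pure dimension $d$ over a perfect field $L$, and projective over an affine variety. Let $B$ be a reduced simple normal crossing divisor on $V$, and $G$ an ample $\QQ$-divisor supported on $B$. Assume that ${\rm char}(L)=0$, or that ${\rm char}(L)>d$ and $(V,B)$ lifts to $W_2(L)$. Then
$$H^q\big(V,\Omega^j_V(\log B)(-B+\lceil G\rceil)\big)=0\quad\text{for } q+j>d.$$
\end{theorem}

We call a principalization over a perfect field $L$ of characteristic $p$ \emph{liftable} if $p>n$ and $(Y,E)$ lifts to $W_2(L)$.

\begin{corollary}\label{cor_AN}
Suppose that the characteristic is zero, or that $\pi$ is liftable and $Y'=Y$.
\begin{enumerate}
\item[(i)] If $t\geq0$, then $H^q_x(\Omega^j_{Y'}\tw{t})=0$ for $q+j<\dim Y'$ and all $x$.
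\item[(ii)] If $t<0$, then $R^q\pi_*\Omega^j_Y\tw{t}=0$ for $q+j>n$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $X$ is affine. Given $u\geq0$, let $G=-u'Z-\varepsilon T$, where $u'\geq u$ is rational and close to $u$, and $\varepsilon>0$ is rational and small. Then $G$ is ample, since $\cO_Y(-Z)$ is globally generated, and $\lceil G\rceil=-\lfloor uZ\rfloor$. For (i), apply Theorem~\ref{thm_AN} with $u=t$ and use (\ref{duality}). For (ii), take $u$ slightly smaller than $-t$, so that $-E-\lfloor uZ\rfloor=\lfloor tZ\rfloor$.
\end{proof}

\begin{lemma}\label{lem_split}
If $\pi$ is liftable and $b\in\RR$, then the morphism
$$\varphi\colon\cO_Y(\lfloor\tfrac bpZ\rfloor)\longrightarrow\Omega_Y^\bullet\tw{b},\qquad u\mapsto u^p,$$
has a left inverse in the derived category of sheaves of abelian groups on $Y$.
\end{lemma}

\begin{proof}
Let $F$ be the absolute Frobenius morphism of $Y$. By \cite[4.2]{DI}, the complex $F_*\Omega^\bullet_Y(\log E)$ is the direct sum of its shifted cohomology sheaves in the derived category of $\cO_Y$-modules. Hence $\cO_Y\to F_*\Omega_Y^\bullet(\log E)$ has a left inverse. The divisor $B=\lfloor bZ\rfloor-p\lfloor\frac bpZ\rfloor$ is supported on $E$, with coefficients between $0$ and $p-1$. For such a divisor, the inclusion $F_*\Omega_Y^\bullet(\log E)\hookrightarrow F_*\big(\Omega_Y^\bullet(\log E)(B)\big)$ is a quasi-isomorphism \cite[Lemma~3.3]{Hara}. Now tensor with $\cO_Y(\lfloor\frac bpZ\rfloor)$ and use the projection formula.
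\end{proof}

\subsection{Test ideals}
Let $X$ be smooth over a perfect field of characteristic $p>0$. Following \cite{BMS}, we denote by $\frb^{[1/p^e]}$ the smallest ideal $I$ such that $\frb\subseteq I^{[p^e]}$. Note that $(\frb^{[1/p]})^{[1/p^e]}=\frb^{[1/p^{e+1}]}$. The test ideal $\tau(\fra^t)$ is the union of the increasing sequence of ideals $(\fra^{\lceil tp^e\rceil})^{[1/p^e]}$. It is right continuous in $t$, and the $F$-jumping numbers form a discrete set of rational numbers \cite[Theorem~3.1]{BMS}. If $\mu$ is an $F$-jumping number, then so is $p\mu$; if in addition $\fra$ is generated by $r<\mu$ elements, then so is $\mu-1$ \cite[Proposition~3.4]{BMS}.

\subsection{Reduction mod $p$}\label{sec_reduction}
We return to the setting of the introduction and fix a principalization of $\fra$. Our statements are not affected by enlarging $A$, since test ideals commute with finite extensions of a finite ground field. We may therefore assume that all the blow-ups are defined over $A$, and that each $\pi_s\colon Y_s\to X_s$ is a principalization of $\fra_s$, with the same coefficients in $Z_s$ and $K_{Y_s/X_s}$ as in characteristic zero. We may also assume that $A$ is smooth over $\ZZ$ and that $n!$ is invertible in $A$. Each map $A\to k(s)$ then lifts to $W_2(k(s))$, so every $\pi_s$ is liftable.

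The following standard lemma allows us to treat all exponents at once.

\begin{lemma}\label{lem_bc}
Let $\cF$ be a coherent sheaf on $Y$ with a model over $A$. After localizing $A$, the following holds for all $q,m\geq0$ and all closed points $s$: the sheaf $R^q(\pi_s)_*\cF_s(-mZ_s)$ is the reduction of $R^q\pi_*\cF(-mZ)$, and one of these sheaves is zero if and only if the other is.
\end{lemma}

\begin{proof}
We may assume that $X_A$ is affine and $\cF_A$ is flat over $A$. The scheme $\Spec_{Y_A}\bigoplus_{m\geq0}\cO(-mZ_A)$ is proper over the spectrum of the Rees algebra of $\fra_A$. Thus $\bigoplus_{m\geq0}H^q(Y_A,\cF_A(-mZ_A))$ is a finitely generated graded module over this algebra. By generic freeness \cite[Theorem~14.4]{Eisenbud}, one localization makes all its graded pieces free over $A$, for all $q$. The \v{C}ech complex of $\cF_A(-mZ_A)$ is then a bounded complex of flat $A$-modules with free cohomology, so its cohomology commutes with every base change.
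\end{proof}

Modulo multiples of $Z$, there are only finitely many divisors $\lfloor tZ\rfloor$. By the lemma, we may therefore assume that $\cJ(\fra^t)_s=\cJ(\fra_s^t)$ for all $t\geq0$, where the right-hand side is defined using $\pi_s$.

We may also assume that $\cJ(\fra^t)$ and $\cJ(\fra_s^t)$ jump at the same exponents. Indeed, $R^1\pi_*\cO_Y(K_{Y/X}-\lfloor tZ\rfloor)=0$ in both characteristics, by Corollary~\ref{cor_AN}(i) with $j=0$ and (\ref{duality}). So for small $\varepsilon>0$, the quotient $\cJ(\fra^{t-\varepsilon})/\cJ(\fra^t)$ is the direct image of the quotient of the corresponding line bundles, and the lemma applies to this sheaf.

Finally, the elementary half of the theorem of Hara and Yoshida (see \cite{HY} or \cite[Theorem~3.1]{MTW}) gives
\begin{equation}\label{easy}
\tau(\fra_s^t)\subseteq\cJ(\fra_s^t)\quad\text{for all } t\geq0.
\end{equation}

\section{Upper bounds for $F$-jumping numbers of arbitrary ideals}

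The argument in this section is the proof of rationality from \cite[\S3]{BMS}, combined with the observation in \cite[\S3]{MZ} that the degree bounds used there do not depend on the characteristic.

\begin{lemma}\label{lem_count}
There is an integer $D$ with the following property. For every closed point $s\in\Spec A$ and every $F$-jumping number $\mu$ of $\fra_s$, there are integers $u\geq0$ and $v\geq1$, with $u+v\leq D$, such that $p_s^{u+v}\mu-p_s^u\mu\in\ZZ$.
\end{lemma}

\begin{proof}
All of $\mu,p_s\mu,\ldots,p_s^D\mu$ are $F$-jumping numbers. It is thus enough to find $D$ such that the $F$-jumping numbers of each $\fra_s$ lie in at most $D$ classes modulo $\ZZ$. For this we may assume that $X_A$ is a closed subscheme of $\Spec A[x_1,\ldots,x_m]$. Suppose that the inverse image $\frb$ of $\fra_A$ in $A[x_1,\ldots,x_m]$ is generated by $r$ polynomials of degree $\leq d$. Every $F$-jumping number of $\fra_s$ is then congruent modulo $\ZZ$ to one in $(0,r]$.

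By \cite[Propositions~3.2 and 3.6]{BMS}, we have $\tau(\fra_s^t)=\tau(\frb_s^{t+m-n})\cdot\cO_{X_s}$, and $\tau(\frb_s^{t+m-n})$ is generated in degree $\leq d(t+m-n)$. The number of $F$-jumping numbers in $(0,r]$ is therefore at most the dimension of the space of polynomials of degree $\leq d(r+m)$ in $m$ variables. This dimension does not depend on $s$.
\end{proof}

\begin{theorem}\label{thm_upper}
Let $D$ be as in Lemma~\ref{lem_count}. If $\lambda\in\frac1d\ZZ$ for a positive integer $d$, and $\mu\neq\lambda$ is an $F$-jumping number of $\fra_s$, then $|\lambda-\mu|>1/(dp_s^D)$.
\end{theorem}

\begin{proof}
With $u$ and $v$ as in the lemma, $d(p_s^{u+v}-p_s^u)(\lambda-\mu)$ is a nonzero integer.
\end{proof}

Taking $\lambda=\lct(\fra)$ and inverting the primes up to $N$, we obtain Theorem~A(ii) with $M=D+1$.

\section{A local vanishing theorem}

In this section we work over the algebraically closed field $k$ of characteristic zero, with a fixed principalization $\pi\colon Y\to X$ of $\fra$. Our goal is the following result.

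\begin{theorem}\label{thm_van}
Let $t\in\RR_{\geq0}$, and let $i$ be an integer with $0\leq i<n$ and $i\leq\lct(\fra)+\{t\}$. Then
$$R^{n-i}\pi_*\big(\Omega^i_Y(\log E)(-E-\lfloor tZ\rfloor)\big)=0.$$
\end{theorem}

\begin{remark}
When $\fra$ defines a reduced hypersurface, this is contained in \cite[Corollary~F]{MP}, which is proved using Hodge modules and involves the minimal exponent in place of $\lct(\fra)$. Proposition~\ref{prop_neg}(i) below is in the spirit of the description of the minimal exponent by Chen and Musta\c{t}\u{a} \cite{CM}. We do not use these results.
\end{remark}

The statement is local on $X$ and trivial away from $V(\fra)$, so we assume that $X$ is affine. For a coherent sheaf $\cF$ on $Y$, put
$$\dep\cF=\inf\{q\mid H^q_x(\cF)\neq0\text{ for some closed point }x\in V(\fra)\},$$
with $\inf\emptyset=\infty$. If $0\to\cF'\to\cF\to\cF''\to0$ is exact near $E$, the long exact sequence gives
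\begin{gather*}
\dep\cF\geq\min\{\dep\cF',\dep\cF''\},\qquad \dep\cF'\geq\min\{\dep\cF,\dep\cF''+1\},\\
\dep\cF''\geq\min\{\dep\cF,\dep\cF'-1\}.
\end{gather*}

Let $f_1,\ldots,f_n$ be general linear combinations of a set of generators of $\fra$, and write ${\rm div}(f_m\circ\pi)=Z+G_m$. By Bertini's theorem, the $G_m$ are smooth and $E+G_1+\cdots+G_n$ is a reduced simple normal crossing divisor. We put $Y_0=Y$ and $Y_m=G_1\cap\cdots\cap G_m$, so $Y_m$ is empty or smooth of pure dimension $n-m$. Let
$$\cA_m(i,t):=\Omega_{Y_m}^{n-m-i}\tw{t}.$$
This sheaf is zero unless $0\leq i\leq n-m$. Corollary~\ref{cor_AN}(i) says that
\begin{equation}\label{AN}
\dep\cA_m(i,t)\geq i\quad\text{for } t\geq0.
\end{equation}
By (\ref{duality}), the theorem amounts to improving this bound by one for $m=0$.

Let $m<n$ and $\cB=\Omega^{n-m-i}_{Y_m}\big(\log(E|_{Y_m}+Y_{m+1})\big)\otimes\cO_Y(\lfloor tZ\rfloor)$. Since $\cO_Y(-G_{m+1})\simeq\cO_Y(Z)$, the residue and restriction sequences along $Y_{m+1}$ take the form
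\begin{gather*}
0\to\cA_m(i,t)\to\cB\to\cA_{m+1}(i,t)\to0,\\
0\to\cB\to\cA_m(i,t-1)\to\cA_{m+1}(i-1,t-1)\to0.
\end{gather*}
Writing $d_m(i,t)=\dep\cA_m(i,t)$ and eliminating $\cB$, we obtain
\begin{align}
d_m(i,t-1)&\geq\min\{d_m(i,t),\ d_{m+1}(i,t),\ d_{m+1}(i-1,t-1)\},\label{down}\\
d_{m+1}(i,t)&\geq\min\{d_m(i,t)-1,\ d_m(i,t-1),\ d_{m+1}(i-1,t-1)+1\},\label{cut}\\
d_m(i,t)&\geq\min\{d_m(i,t-1),\ d_{m+1}(i-1,t-1)+1,\ d_{m+1}(i,t)+1\}.\label{up}
\end{align}
These inequalities will provide the induction steps. The next lemma provides the starting point.

\begin{lemma}\label{lem_koszul}
Let $m<n$, $i\geq0$, and $t\geq-1$. If $d_m(i-l,t-l)\geq i+1$ for $1\leq l\leq i$, then $d_m(i,t)\geq i+1$.
\end{lemma}

\begin{proof}
Let $f$ be the restriction of $f_{m+1}\circ\pi$ to $Y_m$. We claim that $df$, as a section of $\Omega^1_{Y_m}\tw{-1}$, does not vanish at any point $y\in E\cap Y_m$. Near $y$ we write $f=zg$, where $z$ and $g$ are equations of $Z|_{Y_m}$ and $Y_{m+1}$, so that $df/z=dg+g\,dz/z$. If $g(y)\neq0$, this form has nonzero residue at $y$ along each component of $E$ through $y$. If $g(y)=0$, its value at $y$ is $dg$, which is part of a basis of $\Omega^1_{Y_m}\tw{0}$ by the normal crossing condition. This proves the claim.

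It follows that the Koszul complex given by wedging with $df$,
$$\cdots\to\cA_m(i+1,t+1)\to\cA_m(i,t)\to\cA_m(i-1,t-1)\to\cdots,$$
is exact near $E$. We break it into short exact sequences
$$0\to\cS_l\to\cA_m(i+l,t+l)\to\cS_{l-1}\to0\qquad(l\in\ZZ),$$
where $\cS_l=0$ for $|l|\gg0$. For $l\geq1$ we have $t+l\geq0$, so (\ref{AN}) and descending induction give $\dep\cS_{l-1}\geq i+l$. For $l\leq-1$, the hypothesis and ascending induction give $\dep\cS_l\geq i+1$. Hence both $\dep\cS_0$ and $\dep\cS_{-1}$ are at least $i+1$, and the sequence with $l=0$ gives the assertion.
\end{proof}

We first deal with negative twists. Call a triple $(m,i,t)$ \emph{admissible} if $m,i\geq0$, $t<0$, and $m+i-t\leq\lct(\fra)$. Since $\lct(\fra)\leq n$, this forces $m+i<n$.

\begin{proposition}\label{prop_neg}
With the above notation, the following hold.
\begin{enumerate}
\item[(i)] If $(0,i,t)$ is admissible, then the morphism $\Omega_X^{n-i}\to R\pi_*\Omega_Y^{n-i}\tw{t}$ given by Lemma~\ref{lem_forms}(ii) is an isomorphism.
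\item[(ii)] If $(m,i,t)$ is admissible, then $d_m(i,t)\geq n-m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $n$ and, for fixed $n$, by induction on $i$. When $i=0$, all terms below with index $i-1$ correspond to zero sheaves and can be ignored.

\smallskip
\noindent{\bf Step 1}. \emph{We have $d_m(i,t)\geq i+1$ whenever $(m,i,t)$ is admissible.}

We use induction on $\lceil-t\rceil$, for all $m$ simultaneously. Suppose that $t\geq-1$. For $1\leq l\leq i$ the triple $(m,i-l,t-l)$ is admissible, so $d_m(i-l,t-l)\geq n-m\geq i+1$ by (ii) for $i-l$. Hence Lemma~\ref{lem_koszul} applies.

If $t<-1$, then (\ref{down}) gives
$$d_m(i,t)\geq\min\{d_m(i,t+1),\ d_{m+1}(i,t+1),\ d_{m+1}(i-1,t)\},$$
and the three triples on the right are admissible. The first two terms are at least $i+1$ by the induction on $\lceil-t\rceil$. The third is at least $n-m-1$ by (ii) for $i-1$. Moreover, $n-m-1\geq i+1$ because $(m+1,i,t+1)$ is admissible.

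\smallskip
\noindent{\bf Step 2}. \emph{Proof of {\rm (i)}.}

Put $j=n-i$. Since $t<0$, we have $\lfloor tZ\rfloor\leq-E$, and therefore
$$\pi^*\Omega_X^j\subseteq\Omega_Y^j\tw{t}\subseteq\Omega_Y^j\subseteq(\pi^*\Omega_X^j)(K_{Y/X}).$$
The composition becomes an isomorphism after applying $R\pi_*$. Hence
$$R\pi_*\Omega_Y^j\tw{t}\simeq\Omega_X^j\oplus\cN$$
for a bounded complex $\cN$ with coherent cohomology supported on $V(\fra)$. We need to show that $\cN=0$.

We claim that the support of $\cN$ is finite. This is clear if $V(\fra)$ is finite, so we may assume that $V(\fra)$ has positive dimension; in particular $n\geq2$. Embed $X$ as a closed subvariety of an affine space, let $H\subset X$ be a general hyperplane section, and put $H'=\pi^{-1}(H)$. By Bertini's theorem, $H'\to H$ is a principalization of $\fra\cdot\cO_H$, with $K_{H'/H}=K_{Y/X}|_{H'}$. In particular, $\lct(\fra\cdot\cO_H)\geq\lct(\fra)$. The conormal bundles of $H$ and $H'$ are trivial, so we have exact sequences
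\begin{gather*}
0\to\Omega_H^{j-1}\to\Omega_X^j|_H\to\Omega_H^j\to0,\\
0\to\Omega_{H'}^{j-1}\tw{t}\to\Omega_Y^j\tw{t}|_{H'}\to\Omega_{H'}^j\tw{t}\to0,
\end{gather*}
which are compatible with the pull-back of forms. Assertion (i) in dimension $n-1$, for the indices $i$ and $i-1$, applies to the outer terms. We deduce that $\Omega^j_X|_H\to R\pi_*(\Omega_Y^j\tw{t}|_{H'})$ is an isomorphism, that is, $\cN\otimes^L\cO_H=0$. Thus the support of $\cN$ misses a general hyperplane, which proves the claim.

By Corollary~\ref{cor_AN}(ii), we have $\mathcal H^q(\cN)=0$ for $q>i$. Since the support is finite, for $q\leq i$ and $x\in V(\fra)$ we have $\mathcal H^q(\cN)_x=H^q_x(X,\cN)$. This is a direct summand of $H^q_x(\cA_0(i,t))$, which is zero by Step~1. Therefore $\cN=0$.

\smallskip
\noindent{\bf Step 3}. \emph{Proof of {\rm (ii)}.}

We use induction on $m$. The case $m=0$ follows from (i), since $\Omega_X^{n-i}$ is locally free. If $(m+1,i,t)$ is admissible, then so are the triples on the right-hand side of (\ref{cut}). By the inductions on $m$ and $i$, the three terms there are at least $n-m-1$, $n-m$, and $n-m$. Hence $d_{m+1}(i,t)\geq n-m-1$.
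\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_van}]
We show, more generally, that $d_m(i,t)\geq i+1$ whenever
$$m,i,t\geq0,\qquad m+i<n,\qquad m+i\leq\lct(\fra)+\{t\}.$$
By (\ref{duality}), the case $m=0$ gives the theorem. We argue by induction on $\lfloor t\rfloor$.

Suppose that $0\leq t<1$. For $1\leq l\leq i$, the triple $(m,i-l,t-l)$ is admissible. Proposition~\ref{prop_neg} gives $d_m(i-l,t-l)\geq n-m\geq i+1$, and we conclude by Lemma~\ref{lem_koszul}.

If $t\geq1$, we use (\ref{up}). The first two terms on its right-hand side are at least $i+1$ by induction, and the third is at least $i+1$ by (\ref{AN}).
\end{proof}

\section{Lower bounds for $F$-jumping numbers}

We keep the assumptions of \S\ref{sec_reduction}, and recall that $\kappa=\max\{n-1-\lct(\fra),0\}$. In this section we prove the following theorem.

\begin{theorem}\label{thm_main}
After localizing $A$, for every closed point $s\in\Spec A$ and every $t\in\RR_{\geq0}$ we have
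$$\cJ\big(\fra^{t+\frac{\kappa}{p_s-1}}\big)_s\subseteq\tau(\fra_s^t)\subseteq\cJ(\fra^t)_s.$$
\end{theorem}

We begin with its consequences. From now on we put $\delta_s=\kappa/(p_s-1)$, and we invert finitely many primes so that $\delta_s<1/N$ for all $s$.

\begin{corollary}\label{cor_main}
For every $F$-jumping number $\mu$ of $\fra_s$, there is a jumping number of $\fra$ in $[\mu,\mu+\delta_s]$. For every jumping number $\lambda$ of $\fra$, there is an $F$-jumping number of $\fra_s$ in $[\lambda-\delta_s,\lambda]$. In particular, $0\leq\lct(\fra)-\fpt(\fra_s)\leq\delta_s$.
\end{corollary}

\begin{proof}
If $[\mu,\mu+\delta_s]$ contains no jumping number, then for small $\varepsilon>0$ we have
$$\tau(\fra_s^{\mu-\varepsilon})\subseteq\cJ(\fra^{\mu-\varepsilon})_s=\cJ(\fra^{\mu+\delta_s})_s\subseteq\tau(\fra_s^\mu),$$
so $\mu$ is not an $F$-jumping number. If $\lambda$ is a jumping number, then $\lambda\geq1/N>\delta_s$, and for all small $\varepsilon>0$ we have
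$$\tau(\fra_s^\lambda)\subseteq\cJ(\fra^\lambda)_s\subsetneq\cJ(\fra^{\lambda-\varepsilon})_s\subseteq\tau(\fra_s^{\lambda-\delta_s-\varepsilon}).$$
This gives the second assertion. The last one follows from the first two.
\end{proof}

\begin{remark}
Fix $\lambda>0$ and $C>\kappa$. If $p_s$ is large, then $\delta_s<C/p_s$ and $\cJ(\fra^t)$ is constant for $t\in[\lambda-C/p_s,\lambda)$. The theorem then gives $\tau(\fra_s^{\lambda-C/p_s})=\cJ(\fra^{\lambda-C/p_s})_s$, which is the formulation used in \cite[Theorem~B(i)]{MZ}.
\end{remark}

The proof of Theorem~\ref{thm_main} rests on two statements in a fixed characteristic. In both, $X$ is a smooth, irreducible, $n$-dimensional variety over a perfect field of characteristic $p>0$, and the ideals $\cJ(\fra^t)$ are defined by a liftable principalization $\pi\colon Y\to X$.

\begin{proposition}\label{criterion}
Let $h$ be an integer with $0\leq h\leq n-1$, and let $c\geq0$ and $b\geq c+h$ be real numbers. Suppose that
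\begin{equation}\label{hyp}
R^j\pi_*\big(\Omega_Y^{n-j}(\log E)(-E-\lfloor bZ\rfloor)\big)=0\quad\text{for } h<j<n.
\end{equation}
Then $\cJ(\fra^{b/p})\subseteq\cJ(\fra^c)^{[1/p]}$.
\end{proposition}

\begin{proof}
Define sheaves of rational forms on $Y$ by
$$\cK^j=\begin{cases}(\pi^*\Omega_X^j)(\lfloor(c+j)Z\rfloor)&\text{if }0\leq j\leq h,\\ \Omega_Y^j\tw{b}&\text{if }h<j\leq n.\end{cases}$$
Since $b\geq c+h$, we have $\cK^j\subseteq\Omega_Y^j\tw{b}$ for all $j$. We claim that $\cK^\bullet$ is a subcomplex of $\Omega_Y^\bullet\tw{b}$. The inclusion $d\cK^j\subseteq\cK^{j+1}$ needs checking only for $j<h$. In this case a local section of $\cK^j$ is a sum of terms $u\,dx_{i_1}\wedge\cdots\wedge dx_{i_j}$, where the $x_i$ are local coordinates on $X$ and $u$ is a section of $\cO_Y(\lfloor(c+j)Z\rfloor)$. By Lemma~\ref{lem_forms}(i),
$$du\in\Omega_Y^1\tw{c+j}\subseteq(\pi^*\Omega_X^1)(\lfloor(c+j+1)Z\rfloor),$$
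and the claim follows.

Fix a closed point $x\in X$. We next show that
\begin{equation}\label{Kvan}
H_x^{n-j}(\cK^j)=0\quad\text{for }1\leq j\leq n.
\end{equation}
If $j\leq h$, then over a neighborhood of $x$ the sheaf $\cK^j$ is a direct sum of copies of $\cO_Y(\lfloor(c+j)Z\rfloor)$, so Corollary~\ref{cor_AN}(i) applies. If $h<j<n$, we use (\ref{hyp}) and (\ref{duality}). If $j=n$, we use that $\cK^n$ is torsion-free. It follows from (\ref{Kvan}) that $H^n_x$ vanishes on the subcomplex $\cK^{\geq1}$ formed by the terms of positive degree. Therefore
\begin{equation}\label{inj}
H^n_x(\cK^\bullet)\longrightarrow H^n_x(\cK^0)\quad\text{is injective.}
\end{equation}

Let $R=\cO_{X,x}$. Since $R\pi_*\cO_Y=\cO_X$, the module $E_R:=H^n_x(\cO_Y)$ is the top local cohomology module of $R$, hence an injective hull of its residue field. For $t\geq0$, consider the natural map
$$\rho_t\colon E_R\to H^n_x\big(\cO_Y(\lfloor tZ\rfloor)\big).$$
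By (\ref{duality}), it is the Matlis dual of the inclusion $\cJ(\fra^t)\omega_X\subseteq\omega_X$ at $x$. Its kernel is thus the submodule of $E_R$ annihilated by $\cJ(\fra^t)$.

Put $I=\cJ(\fra^c)^{[1/p]}$. By Matlis duality, in order to prove that $\cJ(\fra^{b/p})\subseteq I$ at $x$, it is enough to show that $\rho_{b/p}(\eta)=0$ for every $\eta\in E_R$ with $I\eta=0$. Let $F$ denote the Frobenius action on $E_R$. The element $F(\eta)$ is annihilated by $I^{[p]}$, which contains $\cJ(\fra^c)$. Hence $\rho_c(F(\eta))=0$.

The map $u\mapsto u^p$ gives a morphism of complexes $\psi\colon\cO_Y\to\cK^\bullet$, and we have a commutative square
$$\begin{array}{ccc}
\cO_Y&\overset{\psi}{\longrightarrow}&\cK^\bullet\\
\downarrow&&\downarrow\\
\cO_Y(\lfloor\frac bpZ\rfloor)&\overset{\varphi}{\longrightarrow}&\Omega_Y^\bullet\tw{b}
\end{array}$$
whose vertical maps are inclusions. The image of $\psi(\eta)\in H^n_x(\cK^\bullet)$ in $H^n_x(\cK^0)$ is $\rho_c(F(\eta))=0$. By (\ref{inj}) we get $\psi(\eta)=0$, and the square gives $\varphi(\rho_{b/p}(\eta))=0$. By Lemma~\ref{lem_split}, the map induced by $\varphi$ on $H^n_x$ is injective. Thus $\rho_{b/p}(\eta)=0$, as required.
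\end{proof}

\begin{lemma}\label{lem_iterate}
Let $\gamma\geq0$ be such that $\cJ(\fra^{(c+\gamma)/p})\subseteq\cJ(\fra^c)^{[1/p]}$ for all $c\geq0$. Then $\cJ\big(\fra^{t+\frac{\gamma}{p-1}}\big)\subseteq\tau(\fra^t)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $\delta=\gamma/(p-1)$. For $u\geq0$, the hypothesis with $c=pu+\delta$ reads $\cJ(\fra^{u+\delta})\subseteq\cJ(\fra^{pu+\delta})^{[1/p]}$. Iterating, we get
$$\cJ(\fra^{u+\delta})\subseteq\cJ(\fra^{p^eu+\delta})^{[1/p^e]}\quad\text{for all } e\geq1.$$
As in the proof of Lemma~\ref{lem_bc}, the module $\bigoplus_{m\geq0}\cJ(\fra^m)$ is finitely generated over the Rees algebra of $\fra$. So there is $m_0$ such that $\cJ(\fra^m)\subseteq\fra^{m-m_0}$ for all integers $m\geq m_0$.

Given $t$, choose $u>t$ with $\cJ(\fra^{u+\delta})=\cJ(\fra^{t+\delta})$. For $e\gg0$ we have $\lfloor p^eu\rfloor-m_0\geq\lceil p^et\rceil$, and hence
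$$\cJ(\fra^{t+\delta})\subseteq\big(\fra^{\lceil p^et\rceil}\big)^{[1/p^e]}\subseteq\tau(\fra^t).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The second inclusion is (\ref{easy}). For the first, let $h=\lfloor\kappa\rfloor$. Suppose that $b\geq0$ satisfies $\{b\}\geq\{\kappa\}$. For $h<j<n$ we have
$$n-j\leq n-1-\kappa+\{\kappa\}\leq\lct(\fra)+\{b\},$$
so (\ref{hyp}) holds in characteristic zero by Theorem~\ref{thm_van}. We apply Lemma~\ref{lem_bc} to the finitely many sheaves $\Omega_Y^i(\log E)(-E-\lfloor tZ\rfloor)$ with $0\leq t<1$. After one localization of $A$, condition (\ref{hyp}) then holds for every $\pi_s$ and every such $b$.

Let $c\geq0$ be arbitrary, and put
$$b=\lfloor c\rfloor+h+\max\big\{\{c\},\{\kappa\}\big\}.$$
Then $\{b\}\geq\{\kappa\}$ and $c+h\leq b\leq c+\kappa$. Proposition~\ref{criterion} gives
$$\cJ(\fra_s^{(c+\kappa)/p_s})\subseteq\cJ(\fra_s^{b/p_s})\subseteq\cJ(\fra_s^c)^{[1/p_s]},$$
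and we conclude by Lemma~\ref{lem_iterate} with $\gamma=\kappa$.
\end{proof}

\begin{remark}
For $h=n-1$, condition (\ref{hyp}) is empty. Taking $b=c+n-1$, we see that
$$\cJ\big(\fra^{t+\frac{n-1}{p-1}}\big)\subseteq\tau(\fra^t)\quad\text{for all }t\geq0$$
whenever $\fra$ has a liftable principalization. With $n-1$ in place of $\kappa$, the set of allowed primes is therefore explicit. For example, for an ideal of $\ZZ[x_1,\ldots,x_n]$, it contains every $p>n$ at which a principalization has good reduction.
\end{remark}

\section{$F$-jumping numbers as functions of the characteristic}

We now apply Corollary~\ref{cor_main} to all the numbers $p^e\mu$, where $\mu$ is an $F$-jumping number. We assume that $A$ is as in that corollary, and that $D$ is as in Lemma~\ref{lem_count}.

\begin{theorem}\label{thm_digits}
Let $s\in\Spec A$ be a closed point, let $p=p_s$, and let $\mu$ be an $F$-jumping number of $\fra_s$. Let $\lambda$ be the jumping number of $\fra$ in $[\mu,\mu+\delta_s]$. There are integers $u\geq0$ and $v\geq1$, with $u+v\leq D$, and numbers $c_e\in\frac1N\ZZ\cap[0,\kappa]$, with $c_{e+v}=c_e$ for $e>u$, such that
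$$\lambda-\mu=\sum_{e\geq1}\frac{c_e}{p^e}=\sum_{e=1}^{u}\frac{c_e}{p^e}+\frac{p^v}{p^v-1}\sum_{e=u+1}^{u+v}\frac{c_e}{p^e}.$$
In particular, there is a finite set $\Sigma\subset\QQ(z)$, independent of $s$ and $\mu$, such that $\lambda-\mu=R(p)$ for some $R\in\Sigma$.
\end{theorem}

\begin{proof}
For $e\geq0$, let $\lambda_e$ be the smallest element of $\frac1N\ZZ$ that is $\geq p^e\mu$, and put $\varepsilon_e=\lambda_e-p^e\mu$. Since $p^e\mu$ is an $F$-jumping number, Corollary~\ref{cor_main} gives $0\leq\varepsilon_e\leq\delta_s$. Since $\delta_s<1/N$, we have $\lambda_0=\lambda$. For $e\geq1$, put
$$c_e=p\varepsilon_{e-1}-\varepsilon_e=p\lambda_{e-1}-\lambda_e\in\tfrac1N\ZZ.$$
Then $-\delta_s\leq c_e\leq p\delta_s=\kappa+\delta_s$. As $\kappa\in\frac1N\ZZ$ and $\delta_s<1/N$, it follows that $0\leq c_e\leq\kappa$. The series $\sum_ec_e/p^e$ telescopes to $\varepsilon_0=\lambda-\mu$.

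The number $\varepsilon_e$ depends only on the class of $p^e\mu$ modulo $\ZZ$. With $u$ and $v$ as in Lemma~\ref{lem_count}, we thus have $\varepsilon_{e+v}=\varepsilon_e$ for $e\geq u$, and hence $c_{e+v}=c_e$ for $e>u$. Finally, there are only finitely many possibilities for $(u,v,c_1,\ldots,c_{u+v})$.
\end{proof}

For $\mu=\fpt(\fra_s)$ we have $\lambda=\lct(\fra)$, and this completes the proof of Theorem~C.

\begin{remark}
For quasi-homogeneous polynomials with isolated singularities, finite lists of possible $F$-pure thresholds were given in \cite{HNWZ}. For principal ideals, the boundedness of $\lceil p\lambda\rceil-\lceil p\mu\rceil$, which corresponds to the first term of our expansion, is used in \cite{Mustata}. If one only wants the finiteness of $\Sigma$, the above argument can also be run with the ineffective constant of \cite{MZ}. The bound $c_e\leq\kappa$ requires Theorem~\ref{thm_main}.
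\end{remark}

\section{Examples}

Our first example shows that $\kappa$ cannot be lowered in Theorems A and B. It is based on the well-known computation for diagonal hypersurfaces (see \cite{Hernandez}).

\begin{example}\label{fermat}
Let $2\leq m\leq n$ and $d\geq m$. Put $f=x_1^d+\cdots+x_m^d$ and
$$\fra=(f,x_{m+1},\ldots,x_n)\subset\ZZ[x_1,\ldots,x_n].$$
In characteristic zero we have $\lct(f)=m/d$, and log canonical thresholds are additive for sums of ideals in disjoint sets of variables. Hence
$$\lct(\fra)=n-m+\frac md\quad\text{and}\quad\kappa=m-1-\frac md.$$

Let $p\equiv-1\pmod d$ be a prime, and put $\nu=m\big(\frac{p+1}{d}-1\big)+1$. In each monomial in the expansion of $f^\nu$, some $x_i^d$ appears to a power $\geq\frac{p+1}{d}$. Thus $f^\nu\in\frm^{[p]}$, where $\frm=(x_1,\ldots,x_n)\subset{\mathbf F}_p[x_1,\ldots,x_n]$. It follows that $\fra_p^{\nu p^{e-1}+(n-m)p^e}\subseteq\frm^{[p^e]}$ for all $e\geq1$, and so
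$$\fpt(\fra_p)\leq n-m+\frac\nu p=\lct(\fra)-\frac\kappa p.$$
Together with Theorem~A, this gives
$$\frac\kappa p\leq\lct(\fra)-\fpt(\fra_p)\leq\frac\kappa{p-1}$$
for all large primes $p\equiv-1\pmod d$. There are infinitely many such primes by Dirichlet's theorem.

If $m=n$ and $d\to\infty$, then $\kappa\to n-1$. Therefore $n-1$ is the smallest constant $C$ that works in \cite[Theorem~A(i)]{MZ} for all ideals in dimension $n$, and this remains so if one only considers principal ideals.
\end{example}

\begin{example}
For $f=x^2+y^3$ we have $\lct(f)=\frac56$ and $\kappa=\frac16$. If $p\equiv5\pmod6$ is large, then $\lct(f)-\fpt(f_p)=\frac1{6p}$ by \cite[Example~4.3]{MTW}. Theorem~A bounds this difference by $\frac1{6(p-1)}$, while the bound from the roots of the Bernstein--Sato polynomial is $\frac7{6p}$. For other polynomials, or other congruence classes of primes, the estimate in \cite{Mustata} can be finer than ours, since it takes the individual roots into account.
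\end{example}

\begin{example}
For $g=x^5+x^3y^2+y^4$ we have $\lct(g)=\frac9{20}$. If $p\equiv19\pmod{20}$ is large, then $\fpt(g_p)=\frac{9p-11}{20(p-1)}$ by \cite[Example~4.5]{MTW}. In the notation of Theorem~\ref{thm_digits}, this says that $c_e=\frac1{10}$ for all $e\geq1$. The expansion in that theorem can thus be infinite. We do not know whether $p_s-1$ can always be replaced by $p_s$ in Theorem~A(i).
\end{example}

\end{document}
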